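# Lê-Vogel Modules in Arbitrary Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the genericity hypothesis from Massey's calculation of the Lê-Vogel modules of a function on a singular space. We also answer his question by proving that his algorithm detects its own validity, whatever the dimension of the critical locus. Finally, we describe how the modules depend on the coordinates.

## §1. Introduction

Let $\mathbf z=(z_0,\dots,z_n)$ be analytic coordinates centered at the origin of an open set $\mathcal U\subseteq\mathbb C^{n+1}$. Let $X\subseteq\mathcal U$ be a closed analytic subset, and let $f$ be the restriction to $X$ of an analytic function $\tilde f$ with $\tilde f(\mathbf 0)=0$. As in [M1], we assume that $V(f)$ is nowhere dense in $\mathcal U$. We fix a bounded constructible complex $\mathbf F^\bullet$ on $X$, over a regular Noetherian ring $R$ of finite dimension.

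We work with germs over the origin. **The symbols $\psi_g$ and $\phi_g$ always include the shift by $-1$**, so that they commute with perverse cohomology ${}^\mu H^k$. We put $V_j:=V(z_0,\dots,z_{j-1})$, with $V_0=\mathcal U$, and $d:=\dim_{\mathbf 0}\operatorname{supp}\phi_f\mathbf F^\bullet$.

In [M1], Massey introduced the *Lê-Vogel modules*
$${}^k\lambda^j_{\mathbf z}:=H^k(\phi_{z_j}\psi_{z_{j-1}}\cdots\psi_{z_0}\phi_f\mathbf F^\bullet)_{\mathbf 0}.$$
His fundamental theorems (5.18, 5.23, 6.7 and 6.8 of [M1]) say that these modules form complexes which compute the stalks of ${}^\mu H^k(\phi_f\mathbf F^\bullet)$. They also say that an intersection process produces the modules from the graded, enriched characteristic cycle
$$\operatorname{gecc}^k(\mathbf F^\bullet)=\sum_\alpha M^k_\alpha\,\big[\overline{T^*_{S_\alpha}\mathcal U}\big].$$
Here $M^k_\alpha$ is the degree $k$ Morse module of the stratum $S_\alpha$.

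All of this requires the coordinates to be *isolating*. Massey asked whether properness of the intersections in his process already forces them to be so ([M1], 6.9 and §8). He proved this for $d\le2$.

We prove it for every $d$, and we then remove the hypothesis on the coordinates altogether. For $I\subseteq\{0,\dots,n\}$, let $\Xi_I:=\Xi_n\circ\cdots\circ\Xi_0$, where $\Xi_i=\psi_{z_i}$ if $i\in I$ and $\Xi_i=\phi_{z_i}$ otherwise. Define
$${}^k\lambda^I_{\mathbf z}:=H^k(\Xi_I\phi_f\mathbf F^\bullet)_{\mathbf 0},\qquad {}^kC^j_{\mathbf z}:=\bigoplus_{|I|=j}{}^k\lambda^I_{\mathbf z}.$$

Let $\mathbf w$ be the cotangent coordinates, and put $h_i:=w_i-\partial\tilde f/\partial z_i$. Order the monomials $\mathbf z^a\mathbf h^b$ by comparing lexicographically the vectors
$$(|b|,\ a_0-b_0,\dots,a_n-b_n,\ b_0,\dots,b_n).$$
For an ideal $\mathfrak a\subseteq\mathbb C\{\mathbf z,\mathbf h\}$, let $\operatorname{in}(\mathfrak a)$ be generated by the *least* monomials of its non-zero elements. Let $\mathfrak a_\alpha$ be the ideal of $\overline{T^*_{S_\alpha}\mathcal U}$ in this ring. Let $m_{\alpha,I}$ be the multiplicity of $\operatorname{in}(\mathfrak a_\alpha)$ along the linear space $V(\{h_i\}_{i\in I},\{z_i\}_{i\notin I})$.

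**Main Theorem.** *Let $\mathbf z$ be any coordinate system.*

*a) For all $k$ and $I$, ${}^k\lambda^I_{\mathbf z}\cong\bigoplus_\alpha(M^k_\alpha)^{m_{\alpha,I}}$. There is a complex*
$$0\to{}^kC^d_{\mathbf z}\to\cdots\to{}^kC^1_{\mathbf z}\to{}^kC^0_{\mathbf z}\to0$$
*whose cohomology at ${}^kC^j_{\mathbf z}$ is $H^{-j}({}^\mu H^k(\phi_f\mathbf F^\bullet))_{\mathbf 0}$.*

*b) The following are equivalent: $\mathbf z$ is isolating; Massey's process is proper; ${}^\bullet\lambda^I_{\mathbf z}=0$ unless $I$ has the form $\{0,\dots,j-1\}$. In this case, ${}^kC^j_{\mathbf z}\cong{}^k\lambda^j_{\mathbf z}$.*

*c) Let ${}^k\lambda^j_{\mathrm{gen}}$ denote the Lê-Vogel modules for generic coordinates. There are finitely generated modules ${}^kE^j$, with ${}^kE^{-1}=0$, such that*
$${}^kC^j_{\mathbf z}\cong{}^k\lambda^j_{\mathrm{gen}}\oplus{}^kE^j\oplus{}^kE^{j-1}.$$
*If $\mathbf z$ is isolating, then all of the ${}^kE^j$ vanish if and only if, for all $j\ge1$, the tangent cones of the $j$-dimensional Lê-Vogel cycles meet $V_j$ at most in the origin.*

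The closest earlier results outside [M1] concern constant coefficients on affine space. There, Massey reports in Lecture 4 of [M4] that the existence of the Lê and polar numbers can replace his earlier prepolarity hypotheses. Generic Lê numbers are known to be lexicographically minimal ([M2], 4.16, and [M5]), as are Segre numbers ([ASWY], 8.1). They can be calculated from a bigraded ring ([G-G], [A-R]). Proposition 4.1 of [M5] characterizes the coordinates which give the generic Lê numbers when $d=1$. Part c) strengthens the minimality, and extends this characterization to all $d$, $X$ and $\mathbf F^\bullet$.

Several of our tools are borrowed. The degeneration of characteristic cycles to normal cones is due to Sabbah [Sa] and Ginsburg [Gi], following Verdier [V]. Cubes of nearby and vanishing cycles are familiar from the normal crossings case [GGM]. Opposite weights on a coordinate and its dual are standard for $D$-modules [SST].

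The paper is arranged as follows.

In Section 2, we state the results that we quote.

In Section 3, we answer Massey's question, by means of a dimension bound from contact geometry.

In Section 4, we treat arbitrary coordinates, and finish the proofs of a) and b).

In Section 5, we prove c).

Section 6 gives examples, and Section 7 says what we leave open.

## §2. Conormal Cycles and Previous Results

A *conormal cycle* is an integer combination of varieties $\overline{T^*_{Y_{\mathrm{reg}}}\mathcal U}$, where the $Y$ are irreducible germs. It is *positive* if its coefficients are non-negative. An *enriched* cycle has finitely generated modules as coefficients, and these are added by direct sum. An additive operation on positive cycles extends to enriched cycles.

Let $\theta:=\sum w_i\,dz_i$. By Whitney's condition a), $\theta$ vanishes on every submanifold of a conormal variety, and hence along every analytic arc in it. Conversely, a conic analytic set of pure dimension $n+1$, on whose regular part $\theta$ vanishes, is a union of conormal varieties.

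**Definition 2.1.** Let $\mathbf u$ be a subset of the coordinates of an affine space. Let $t\cdot q$ be obtained from $q$ by multiplying these coordinates by $t$. The *deformation* of an irreducible germ $K$ is the closure $\mathcal X$ of $\{(q,t)\mid t\ne0,\ t\cdot q\in K\}$. The *specialization* of $K$ is $\sigma_{\mathbf u}K:=\mathcal X\cdot V(t)$. We extend $\sigma_{\mathbf u}$ additively.

Thus, $\sigma_{\mathbf u}K$ is the cycle of the normal cone of $K$ along $K\cap V(\mathbf u)$. It is positive, and it contains the origin if $K$ does.

**Theorem 2.2** ([M1], 2.5, 3.2, 3.4). *Let $\mathbf A^\bullet$ be bounded and constructible, with $\operatorname{gecc}^k(\mathbf A^\bullet)=\sum N^k_\beta[\overline{T^*_{S_\beta}\mathcal U}]$. Let $g$ be analytic, with $g(\mathbf 0)=0$.*

*i) The support of $\mathbf A^\bullet$ is the projection of $|\operatorname{gecc}^\bullet(\mathbf A^\bullet)|$.*

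*ii) In terms of relative conormal varieties,*
$$\operatorname{gecc}^k(\psi_g\mathbf A^\bullet)=\sum_{g|_{S_\beta}\not\equiv0}N^k_\beta\Big(\big[\overline{T^*_{g|_{S_\beta}}\mathcal U}\big]\cdot V(g)\Big),$$
*and $\operatorname{supp}\psi_g\mathbf A^\bullet=V(g)\cap\overline{\operatorname{supp}\mathbf A^\bullet-V(g)}$.*

*iii) $\operatorname{gecc}^k(\phi_g\mathbf A^\bullet)=\sigma_{\mathbf w-dg}\operatorname{gecc}^k(\mathbf A^\bullet)$.*

In iii), one specializes in the coordinates $(\mathbf z,\mathbf w-dg)$, and then reads $\mathbf w-dg$ as the cotangent coordinates. In [M1], this is stated in projectivized form, using the exceptional divisor in place of the normal cone.

Let $\mathbb P^j:=V(w_{j+1},\dots,w_n)\subseteq\mathbb P^n$, and let $\nu:\mathcal U\times\mathbb P^n\to\mathcal U$ be the projection. For a positive conormal cycle $\Lambda$, put
$$\Theta^j(\Lambda):=\nu\big(\mathbb P|\Lambda|\cap(\mathcal U\times\mathbb P^j)\big),\qquad\Gamma^j_{\mathbf z}(\Lambda):=\nu_*\big(\mathbb P\Lambda\cdot(\mathcal U\times\mathbb P^j)\big).$$
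The second is defined when the intersection is proper.

From now on, we write $\operatorname{gecc}^k(\phi_f\mathbf F^\bullet)=\sum_\beta N^k_\beta[\Lambda_\beta]$, where each $\Lambda_\beta$ is irreducible and occurs for some $k$. We put $\Theta^j:=\bigcup_\beta\Theta^j(\Lambda_\beta)$.

**Definition 2.3.** *Massey's process* takes place near the point $\mathbf z=\mathbf h=\mathbf 0$. It starts with ${}^k\Pi^{n+1}:=\operatorname{gecc}^k(\mathbf F^\bullet)$. For $j=n,\dots,0$, it writes
$${}^k\Pi^{j+1}\cdot V(h_j)={}^k\Pi^j+{}^k\Delta^j,$$
where ${}^k\Delta^j$ collects the components contained in $V(\mathbf h)$. We identify $V(\mathbf h)$ with $\mathcal U$. The process is *proper* if all of these intersections are proper and $\dim_{\mathbf 0}(|{}^k\Delta^j|\cap V_j)\le0$ for all $j$ and $k$.

**Theorem 2.4** ([M1], 5.9, 5.10, 5.16, 5.23, 6.8). *The following are equivalent, and define what it means for $\mathbf z$ to be isolating:*

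*i) for $0\le j\le n$, the support of $\phi_{z_j}\psi_{z_{j-1}}\cdots\psi_{z_0}\phi_f\mathbf F^\bullet$ is contained in $\{\mathbf 0\}$;*

*ii) for $0\le j\le n$, $\dim_{\mathbf 0}(\Theta^j\cap V_j)\le0$.*

*When they hold, the process is proper, each $\Gamma^j_{\mathbf z}(\Lambda_\beta)$ is defined, and*
$$\Theta^j=\bigcup_{i\le j,\ \beta}|\Gamma^i_{\mathbf z}(\Lambda_\beta)|,\qquad{}^k\Delta^j=\sum_\beta N^k_\beta\,\Gamma^j_{\mathbf z}(\Lambda_\beta),\qquad{}^k\lambda^j_{\mathbf z}\cong({}^k\Delta^j\cdot V_j)_{\mathbf 0}.$$

The ${}^k\Delta^j$ are then the *Lê-Vogel cycles*.

We call a $j$-dimensional positive cycle $\Gamma$ *transverse* to a linear space $H$ of codimension $j$ if its tangent cone meets $H$ at most in the origin. For a proper intersection, $(\Gamma\cdot H)_{\mathbf 0}\ge\operatorname{mult}_{\mathbf 0}\Gamma$, with equality exactly in the transverse case ([F], 12.4).

**Theorem 2.5** ([L-T1]; [T], Chapter IV). *Let $\Lambda$ be the conormal variety of a nowhere dense irreducible germ $Y$. For linear coordinates $\mathbf l$ in a non-empty Zariski-open set, $\Gamma^j_{\mathbf l}(\Lambda)$ is defined and is transverse to $V(l_0,\dots,l_{j-1})$. Its multiplicity $m_j(\Lambda)$ is independent of $\mathbf l$, and is an analytic invariant of $Y$.*

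Generic coordinates are isolating ([M1], 5.13). Hence, ${}^k\lambda^j_{\mathrm{gen}}\cong\bigoplus_\beta(N^k_\beta)^{m_j(\Lambda_\beta)}$.

## §3. Proper Intersections and Isolating Coordinates

The following lemma lets us pass from one level of the flag $V_\bullet$ to the next.

**Lemma 3.1.** *Let $\Lambda$ be a positive conormal cycle, and suppose that $\dim_{\mathbf 0}(\Theta^j(\Lambda)\cap V_{j+1})\le0$. Then, over a neighborhood of the origin, $\mathbb P|\Lambda|\cap(\mathcal U\times\mathbb P^j)$ has dimension at most $j$.*

*Proof.* Near the origin, $(z_0,\dots,z_j)$ has finite fibres on $\Theta^j(\Lambda)$. Let $K$ be a component of the intersection. The map
$$K\to\mathbb C^{j+1}\times\mathbb P^j,\qquad(\mathbf z,[\mathbf w])\mapsto(z_0,\dots,z_j,[w_0:\dots:w_j])$$
has finite fibres, so it is an immersion at a general point.

On $K$, we have $\sum_{i\le j}w_i\,dz_i=\theta=0$. Thus, the local image of $K$ is an integral submanifold of the contact manifold $\mathbb P(T^*\mathbb C^{j+1})$, which has dimension $2j+1$. Such a submanifold has dimension at most $j$. ∎

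Let $\mathcal L:=|\operatorname{gecc}^\bullet(\mathbf F^\bullet)|$. With no assumption on $\mathbf z$, define
$$D^j:=V(\mathbf h)\cap\overline{\big(\mathcal L\cap V(h_{j+1},\dots,h_n)\big)-V(\mathbf h)}\ \subseteq\ \mathcal U.$$

**Lemma 3.2.** *If $\dim_{\mathbf 0}(\Theta^j\cap V_{j+1})\le0$, then $\Theta^j=D^j$ near the origin.*

*Proof.* Let $B\subseteq T^*\mathcal U\times\mathbb P^n$ be the closure of the graph of $[\mathbf h]$ on $\mathcal L-V(\mathbf h)$. It has pure dimension $n+1$. By 2.2.iii, the part $E$ of $B$ over $V(\mathbf h)$ is $\bigcup_\beta\mathbb P\Lambda_\beta$.

Put $B_j:=B\cap(T^*\mathcal U\times\mathbb P^j)$. Then $\Theta^j$ is the projection of $B_j\cap E$. Since $\mathbb P^j$ is compact, $D^j$ is the projection of $\overline{B_j-E}\cap E$.

Every component of $B_j$ has dimension at least $j+1$, whereas $\dim(B_j\cap E)\le j$ by 3.1. Therefore, $B_j-E$ is dense in $B_j$. ∎

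**Theorem 3.3.** *For every value of $d$, the following are equivalent:*

*a) $\mathbf z$ is isolating;*

*b) Massey's process is proper;*

*c) $\dim_{\mathbf 0}(D^j\cap V_j)\le0$ for $1\le j\le n$.*

*Proof.* That a) implies b) is part of 2.4.

Assume b), and put $\Pi^j:=\bigcup_k|{}^k\Pi^j|$ and $\Delta^j:=\bigcup_k|{}^k\Delta^j|$. By descending induction, $\Pi^{j+1}$ is the closure which appears in the definition of $D^j$. Also, $\Pi^0=\emptyset$ and
$$\Pi^{j+1}\cap V(\mathbf h)=(\Pi^j\cap V(\mathbf h))\cup\Delta^j.$$
Hence, $D^j=\bigcup_{i\le j}\Delta^i$. Since $V_j\subseteq V_i$ for $i\le j$, we obtain c).

Assume c). We prove, by descending induction on $j$, that
$$\dim_{\mathbf 0}(\Theta^j\cap V_{j+1})\le0.\tag{$*_j$}$$
This is clear for $j=n$, as $V_{n+1}=\{\mathbf 0\}$. Suppose that $(*_j)$ holds, with $j\ge1$. Then 3.2 and c) give $\dim_{\mathbf 0}(\Theta^j\cap V_j)\le0$, which is condition 2.4.ii at level $j$. As $\Theta^{j-1}\subseteq\Theta^j$, it implies $(*_{j-1})$.

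Finally, $(*_0)$ and 3.1 give $\dim_{\mathbf 0}\Theta^0\le0$, which is 2.4.ii at level $0$. ∎

## §4. Lê-Vogel Modules without Genericity

We first construct the complex, and then calculate its terms. Note that $\Xi_I\mathbf A^\bullet$ lives on the point $V(\mathbf z)$, so it is simply a complex of modules.

**Proposition 4.1.** *For every bounded constructible $\mathbf A^\bullet$, there is a spectral sequence*
$$E_1^{-j,k}=\bigoplus_{|I|=j}H^k(\Xi_I\mathbf A^\bullet)\ \Longrightarrow\ H^{k-j}(\mathbf A^\bullet)_{\mathbf 0}.$$
*For fixed $k$, these modules form a complex with cohomology $H^{-j}({}^\mu H^k(\mathbf A^\bullet))_{\mathbf 0}$. They vanish for $j>\dim_{\mathbf 0}\operatorname{supp}\mathbf A^\bullet$.*

*Proof.* Define the nearby cycles with the Godement resolution. Define the vanishing cycles as the mapping cone of the natural map from the restriction to the nearby cycles. Then $\psi_g$ and $\phi_g$ are additive functors on bounded-below complexes of sheaves, and there is a natural short exact sequence of complexes
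$$0\to\psi_g\mathbf A^\bullet\to\phi_g\mathbf A^\bullet\to\mathbf A^\bullet|_{V(g)}\to0.\tag{1}$$

We construct finite resolutions $K_r\to\mathbf A^\bullet|_{V_r}$ in the abelian category of complexes of sheaves. Let $K_0:=\mathbf A^\bullet$. Given $K_r$, apply (1) with $g=z_r$ to each of its terms. Let $K_{r+1}$ be the cone of $\psi_{z_r}K_r\to\phi_{z_r}K_r$, formed in the direction of the resolution. By (1) and the exactness of restriction, $K_{r+1}$ resolves $\mathbf A^\bullet|_{V_{r+1}}$.

The term of $K_{n+1}$ in degree $-j$ is $\bigoplus_{|I|=j}\Xi_I\mathbf A^\bullet$. This double complex gives the spectral sequence.

If $\mathbf A^\bullet$ is perverse, then each $\Xi_I\mathbf A^\bullet$ is perverse on a point, so only the row $k=0$ is non-zero. Apply this to ${}^\mu H^k(\mathbf A^\bullet)$, and use $H^0(\Xi_I\,{}^\mu H^k(\mathbf A^\bullet))\cong H^k(\Xi_I\mathbf A^\bullet)$. This proves the second statement. The third holds because each $\psi$ lowers the dimension of the support, by 2.2.ii. ∎

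We need two elementary facts about limits.

**Lemma 4.2.** *Let $\mathcal Y$ be a pure-dimensional analytic set, and let $t$ be an analytic function which is non-constant on each component.*

*i) If an ambient holomorphic $1$-form vanishes on the fibres of $t$ over non-zero values, then it vanishes on the regular part of $\mathcal Y\cap V(t)$.*

*ii) Let $u$ be meromorphic on $\mathcal Y$. Suppose that $u\to0$ along every analytic arc which ends on $V(t)$ and otherwise avoids a fixed nowhere dense analytic subset. Then the closure $\mathcal G$ of the graph of $u$ satisfies $\mathcal G\cdot V(t)=\{0\}\times(\mathcal Y\cdot V(t))$.*

*Proof.* i) Call the form $\omega$. We have $\omega\wedge dt=0$ on $\mathcal Y_{\mathrm{reg}}$. At a general point of $V(t)$ in the normalization, $t=v^e$ for a local coordinate $v$. Hence $\omega\wedge dv=0$, and so $\omega$ restricts to zero on $V(v)$.

ii) The closure of the graph in $\mathbb P^1\times\mathcal Y$ is a proper modification of $\mathcal Y$. By curve selection, its part over $V(t)$ lies in $\{0\}\times\mathcal Y$. Now apply the projection formula. ∎

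Write $(x,\mathbf z';\xi,\mathbf w')$ for $(\mathbf z;\mathbf w)$, and put $\mathcal U':=V(x)$. Let $\Lambda$ be the conormal variety of an irreducible germ $Y$.

If $Y\subseteq V(x)$, put $r_x\Lambda:=0$. Otherwise, let $r_x\Lambda$ be the closure of the image of $\Lambda$ when $\xi$ is forgotten. The relative conormal variety of $x|_Y$ is then $\mathbb C_\xi\times r_x\Lambda$.

Define cycles $\psi_x\Lambda$ and $\phi_x\Lambda$ in $T^*\mathcal U'$ by
$$\psi_x\Lambda:=r_x\Lambda\cdot V(x),\qquad\sigma_{(\xi-1,\mathbf w')}\Lambda=T^*_0\mathbb C\times\phi_x\Lambda.$$
These are positive conormal cycles, by 2.2 applied to the constant sheaf on $Y$. Extended additively, the two operations calculate $\operatorname{gecc}^k(\psi_x\mathbf A^\bullet)$ and $\operatorname{gecc}^k(\phi_x\mathbf A^\bullet)$ inside $T^*\mathcal U'$.

Let $\sigma_i$ denote the specialization for the set of coordinates $\{z_i\}\cup\{w_m\mid m\ne i\}$. The next lemma describes the characteristic cycle of a Verdier specialization; compare [Sa] and [Gi]. We prove it directly, in the form that we need.

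**Lemma 4.3.** $\ \sigma_0\Lambda=T^*_{\mathbb C}\mathbb C\times\psi_x\Lambda\ +\ T^*_0\mathbb C\times\phi_x\Lambda$.

*Proof.* The deformation $\mathcal X$ is the closure of
$$\{(x,\mathbf z',\xi,\mathbf w',t)\mid t\ne0,\ (tx,\mathbf z',\xi,t\mathbf w')\in\Lambda\}.$$
By 4.2.i, $\theta$ vanishes on $\sigma_0\Lambda$. A component inside $V(x,\xi)$ would be an isotropic subvariety of $T^*\mathcal U'$ of dimension $n+1$, which is impossible. So it suffices to work where $x\ne0$ and where $\xi\ne0$.

The space $\mathcal X$ is invariant under $(x,\mathbf w',t)\mapsto(cx,c\mathbf w',t/c)$ and under $(\xi,\mathbf w')\mapsto(c\xi,c\mathbf w')$. On the two open sets, it is therefore the product of $\mathbb C^*$ with the slices $x=1$ and $\xi=1$, respectively.

*The slice $x=1$.* This is the closure of the set where $t\neq0$ and $(t,\mathbf z',\xi/t,\mathbf w')\in\Lambda$. It is empty if $Y\subseteq V(x)$.

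Otherwise, $dx$ is not conormal to $Y$ at a general point, so $\Lambda$ is the closure of the graph of a meromorphic function $\xi_\Lambda$ on $r_x\Lambda$. Call the first coordinate on $r_x\Lambda$ by the name $t$. The slice is then the closure of the graph of $t\xi_\Lambda$. Along an arc ending on $V(t)$, the equation $\theta=0$ gives
$$t\xi_\Lambda=-(t/\dot t)\,\mathbf w'\cdot\dot{\mathbf z}'\longrightarrow0.$$
By 4.2.ii, the slice meets $V(t)$ in the cycle $\{\xi=0\}\times\psi_x\Lambda$.

*The slice $\xi=1$.* Let $\mathcal Y$ be the closure of
$$\{(x,\mathbf z',\mathbf w',t)\mid t\ne0,\ (x,\mathbf z',1,t\mathbf w')\in\Lambda\}.$$
The deformation which defines $\phi_x\Lambda$ is given by $(x,\mathbf z',1+s\zeta,s\mathbf w')\in\Lambda$, with parameter $s$. Since $\Lambda$ is conic, the substitution $t=s/(1+s\zeta)$ identifies it with $\mathbb C_\zeta\times\mathcal Y$ near $s=0$. Hence, $\mathcal Y\cdot V(t)=\{x=0\}\times\phi_x\Lambda$.

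Our slice is isomorphic to the closure of the graph of $x/t$ on $\mathcal Y$. Along an arc in $\mathcal Y$ ending on $V(t)$, we have $x\to0$ and $\dot x=-t\,\mathbf w'\cdot\dot{\mathbf z}'$. Thus $x/t\to0$, and 4.2.ii finishes the proof. ∎

Let $L_I:=V(\{w_i\}_{i\in I},\{z_i\}_{i\notin I})$.

**Proposition 4.4.** *For every bounded constructible $\mathbf A^\bullet$ and every coordinate system,*
$$\sigma_n\cdots\sigma_0\operatorname{gecc}^k(\mathbf A^\bullet)=\sum_IH^k(\Xi_I\mathbf A^\bullet)\,[L_I].$$

*Proof.* We claim that, after $r$ specializations, the cycle is
$$\sum_{I\subseteq\{0,\dots,r-1\}}L_I\times\operatorname{gecc}^k(\Xi_{r-1}\cdots\Xi_0\mathbf A^\bullet)\quad\text{in }T^*\mathbb C^r\times T^*V_r.$$
The first factors are invariant under the scaling which defines $\sigma_r$. Hence $\sigma_r$ acts only on the second factors, and 4.3 gives the inductive step. On a point, $\operatorname{gecc}^k$ is $H^k$. ∎

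We can now prove the fundamental theorem for arbitrary coordinates.

**Theorem 4.5.** *For every coordinate system, ${}^k\lambda^I_{\mathbf z}\cong\bigoplus_\alpha(M^k_\alpha)^{m_{\alpha,I}}$.*

*Proof.* Read $\mathbf h$ for $\mathbf w$ in $\sigma_i$ and $L_I$. Each $L_I$ is fixed by each $\sigma_{\{h_i\}}$. Therefore, 2.2.iii and 4.4 give
$$\sigma_{\{h_n\}}\cdots\sigma_{\{h_0\}}\,\sigma_n\cdots\sigma_0\,\sigma_{\mathbf h}\operatorname{gecc}^k(\mathbf F^\bullet)=\sum_I{}^k\lambda^I_{\mathbf z}\,[L_I].\tag{2}$$
It remains to see that this composite sends $[V(\mathfrak a_\alpha)]$ to $[V(\operatorname{in}\mathfrak a_\alpha)]$.

For a set of coordinates $\mathbf u$, let $\operatorname{in}_{\mathbf u}\mathfrak a$ be generated by the parts of lowest $\mathbf u$-degree of the elements of $\mathfrak a$. This ideal defines the special fibre of the flat deformation to the normal cone. So, if $V(\mathfrak a)$ is pure-dimensional, then so is $V(\operatorname{in}_{\mathbf u}\mathfrak a)$, and its cycle is $\sigma_{\mathbf u}[V(\mathfrak a)]$ ([F], 1.7.2 and 5.1).

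Now suppose that $\mathfrak b$ is generated by the initial forms of the elements of $\mathfrak a$ for several gradings, compared lexicographically. Every non-zero multihomogeneous element of $\mathfrak b$ is such an initial form: write it in terms of the generators with homogeneous coefficients, and lift the generators. Moreover, $\operatorname{in}_{\mathbf u}\mathfrak b$ is generated by the initial forms of the multihomogeneous elements of $\mathfrak b$, since ideals are closed in the Krull topology. Thus, passing to $\operatorname{in}_{\mathbf u}\mathfrak b$ appends the $\mathbf u$-degree to the list of gradings.

The successive gradings in (2) assign to $\mathbf z^a\mathbf h^b$ the degree $|b|$, then the degrees $|b|+a_i-b_i$, and then the degrees $b_i$. This is the order which defines $\operatorname{in}\mathfrak a$. ∎

Together with 4.1, this proves part a) of the Main Theorem. The next result, with 3.3, proves part b).

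**Proposition 4.6.** *Put $I_j:=\{0,\dots,j-1\}$. The coordinates are isolating if and only if ${}^\bullet\lambda^I_{\mathbf z}=0$ whenever $I$ is not one of the $I_j$. In this case, ${}^k\lambda^{I_j}_{\mathbf z}\cong{}^k\lambda^j_{\mathbf z}$.*

*Proof.* Fix $j\le n$, and let $\mathbf B^\bullet:=\phi_{z_j}\psi_{z_{j-1}}\cdots\psi_{z_0}\phi_f\mathbf F^\bullet$. The sets whose least missing element is $j$ are the $I_j\cup J$ with $J\subseteq\{j+1,\dots,n\}$. Their modules are $H^k(\Xi_J\mathbf B^\bullet)$, formed with the remaining coordinates.

If $\mathbf B^\bullet$ is supported at the origin, then every $\psi_{z_i}$ kills it and every $\phi_{z_i}$ fixes it. This gives one implication and the last statement.

Conversely, suppose that $\Xi_J\mathbf B^\bullet=0$ for all $J\ne\emptyset$. The specialization of a non-zero positive cycle germ is non-zero. So 4.4 and 2.2.i show that $\psi_{z_{j+1}}\mathbf B^\bullet=0$. By 2.2.ii, $\mathbf B^\bullet$ is supported in $V(z_{j+1})$, and hence $\phi_{z_{j+1}}\mathbf B^\bullet\cong\mathbf B^\bullet$. Repeating this with $z_{j+2},\dots,z_n$ yields 2.4.i. ∎

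*Remark 4.7.* Some change in Massey's modules is unavoidable, since for non-isolating coordinates they are not determined by $\operatorname{gecc}^\bullet(\mathbf F^\bullet)$. Take $X=V(z_0)\subseteq\mathbb C^2$ and $f=0$, and let $\iota$ be the inclusion of $X-\{\mathbf 0\}$. The complexes $\iota_!\mathbb Z[1]$ and $R\iota_*\mathbb Z[1]$ have the same enriched characteristic cycle. Their modules ${}^\bullet\lambda^0_{\mathbf z}$ are their stalks at the origin, and only the first of these is zero.

## §5. Comparison with Generic Coordinates

For a conormal cycle $\Lambda$, write $\sigma_n\cdots\sigma_0\Lambda=\sum_Im_I[L_I]$, and put
$$P_{\mathbf z}(\Lambda):=\sum_Im_IT^{|I|}.$$
By 4.3, with $x=z_0$,
$$P_{\mathbf z}(\Lambda)=T\,P_{\mathbf z'}(\psi_x\Lambda)+P_{\mathbf z'}(\phi_x\Lambda).\tag{3}$$

We use the standard isomorphism between constructible functions and conormal cycles ([K-S], Chapter IX). We normalize it so that the stalk Euler characteristic of a complex of $\mathbb C$-vector spaces corresponds to the alternating sum of the ranks of its $\operatorname{gecc}^k$. Let $\delta$ denote the cotangent fibre at the origin, in whichever space we are working. It corresponds to the indicator function of the origin.

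By 2.2 and (1), our operations on cycles become operations on constructible functions $\chi$ which satisfy
$$\phi_x\chi=\psi_x\chi+\chi|_{V(x)}.\tag{4}$$
If $\chi$ corresponds to $\Lambda$, then (3) and (4) give $P_{\mathbf z}(\Lambda)(-1)=\chi(\mathbf 0)$.

For generic linear coordinates $\mathbf l$, we have
$$P_{\mathbf l}(\Lambda)=P(\Lambda):=\sum_jm_j(\Lambda)T^j.$$
For the zero section, we read this as $T^{n+1}$. For characteristic cycles of complexes with nowhere dense support, it follows from 2.4, 2.5, 4.4 and 4.6, applied with $f=0$. The general case follows by additivity.

A generic linear form $y$ has $d_{\mathbf 0}y$ outside every component of $\Lambda$ other than $\delta$. Then $\phi_y\Lambda=m_0(\Lambda)\delta$, and $m_0(\Lambda)$ is the coefficient of $\delta$ in $\Lambda$. Complete $y$ to coordinates which are generic for $\Lambda$ and whose restrictions to $V(y)$ are generic for $\psi_y\Lambda$. Then (3) gives
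$$P(\Lambda)=m_0(\Lambda)+T\,P(\psi_y\Lambda).\tag{5}$$

The next lemma is a cycle-theoretic form of Lê's argument with the Cerf diagram; compare [M3].

**Lemma 5.1.** *Let $n\ge1$, and let $y$ be a generic linear form. Then $\psi_y\psi_x\Lambda=\psi_x\psi_y\Lambda$, and $\psi_y\phi_x\Lambda-\phi_x\psi_y\Lambda$ is a multiple of $\delta$.*

*Proof.* For the first statement, let $\Lambda$ be the conormal variety of an irreducible $Y$. Both sides vanish if $\dim Y\le1$ or $Y\subseteq V(x)$, so assume neither.

Use coordinates $(x,y,\mathbf z'';\xi,\eta,\mathbf w'')$. Let $\mathcal C$ be the closure of the image of $\Lambda$ when $\xi$ and $\eta$ are forgotten. This is the relative conormal variety of $(x,y)|_Y$, taken modulo $dx$ and $dy$. We shall use that a fibrewise linear projection is finite on a closed cone which meets its kernel only in the zero section. It has degree one when the general fibres of the cone are linear spaces.

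Over a point $q\ne\mathbf 0$ of $V(x)$, the fibre of $r_x\Lambda$ is that of $\psi_x\Lambda$. It does not contain $dy$, since $y$ is generic. Near $q$, forgetting $\eta$ is therefore finite of degree one from $r_x\Lambda$ onto $\mathcal C$, and likewise on each component of $\psi_x\Lambda$. The projection formula gives
$$\mathcal C\cdot V(x)=r_y\psi_x\Lambda\tag{6}$$
away from the origin. Both cycles have dimension $n$, while the fibre over the origin has dimension $n-1$. So (6) holds everywhere. In particular, $\mathcal C$ meets $V(x,y)$ properly.

Next, let $q\in V(y)-V(x)$ be close to the origin. We claim that $\Lambda_q$ contains no non-zero $a\,dx+b\,dy$. Otherwise, curve selection gives an arc of such covectors with $y\equiv0$ and $\dot x\not\equiv0$. The equation $a\dot x+b\dot y=0$ forces $a\equiv0$, contrary to the genericity of $y$.

So, near $q$, forgetting $\xi$ is finite of degree one from $r_y\Lambda$ onto $\mathcal C$. Hence,
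$$\mathcal C\cdot V(y)=r_x\psi_y\Lambda\tag{7}$$
away from $V(x)$. Neither side has a component in $V(x)$, so (7) also holds everywhere. By (6) and (7), both iterated nearby cycles equal $\mathcal C\cdot V(x)\cdot V(y)$.

By the first statement and (4), the difference in the second statement corresponds to the function $\psi_y(\chi|_{V(x)})-(\psi_y\chi)|_{V(x)}$. For generic $y$, both terms equal $-\chi|_{V(x,y)}$ away from the origin, by (4) again. ∎

**Proposition 5.2.** *If $\Lambda$ is positive, then, for every coordinate system,*
$$P_{\mathbf z}(\Lambda)-P(\Lambda)\in(1+T)\,\mathbb Z_{\ge0}[T].$$

*Proof.* By (3) and induction on the number of coordinates, it suffices to prove that
$$D(\Lambda):=T\,P(\psi_x\Lambda)+P(\phi_x\Lambda)-P(\Lambda)\ \in\ (1+T)\,\mathbb Z_{\ge0}[T].$$
We prove this by induction on $n$. If $n=0$, then $\Lambda$ is a combination of $\delta$ and the zero section, and $D(\Lambda)=0$.

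Let $n\ge1$, and choose $y$ generically. Apply (5) to $\Lambda$, $\psi_x\Lambda$ and $\phi_x\Lambda$, and use 5.1. For some integer $b$, we obtain
$$D(\Lambda)-T\,D(\psi_y\Lambda)=\big(m_0(\phi_x\Lambda)-m_0(\Lambda)\big)+\big(m_0(\psi_x\Lambda)+b\big)T.$$
By (4), the left side vanishes at $T=-1$. It therefore equals $(1+T)e$, where $e:=m_0(\phi_x\Lambda)-m_0(\Lambda)$.

We have $e\ge0$, because $\phi_x\delta=\delta$ and $\phi_x$ preserves positivity. The inductive hypothesis applies to $\psi_y\Lambda$ on $V(y)$, and this completes the proof. ∎

**Theorem 5.3.** *For every coordinate system, there are finitely generated modules ${}^kE^j$, with ${}^kE^{-1}=0$, such that*
$${}^kC^j_{\mathbf z}\cong{}^k\lambda^j_{\mathrm{gen}}\oplus{}^kE^j\oplus{}^kE^{j-1}.$$

*Proof.* Write $P_{\mathbf z}(\Lambda_\beta)-P(\Lambda_\beta)=(1+T)\sum_je_{\beta,j}T^j$. Put ${}^kE^j:=\bigoplus_\beta(N^k_\beta)^{e_{\beta,j}}$, and apply 4.4. ∎

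In particular, generic coordinates simultaneously minimize every Lê number and every alternating sum $\lambda^j-\lambda^{j+1}+\lambda^{j+2}-\cdots$.

Finally, we show that Massey's process also detects whether it has produced the generic answer. We use the degeneration to the tangent cone, as in [L-T2].

**Theorem 5.4.** *Suppose that Massey's process is proper. Then ${}^k\lambda^j_{\mathbf z}\cong{}^k\lambda^j_{\mathrm{gen}}$ for all $j$ and $k$ if and only if ${}^k\Delta^j$ is transverse to $V_j$ for all $j\ge1$ and all $k$.*

*Proof.* By 3.3, $\mathbf z$ is isolating. By 2.4, the transversality condition says that every $\Gamma^j_{\mathbf z}(\Lambda_\beta)$ is transverse to $V_j$. We shall use that $M\oplus N\cong M$ implies $N=0$ for Noetherian modules.

*Necessity.* Choose an analytic family $\mathbf z(s)$ of linear coordinates, with $\mathbf z(0)=\mathbf z$ and with $\mathbf z(s)$ generic for small $s\ne0$. The intersection which defines $\Gamma^j_{\mathbf z}(\Lambda_\beta)$ is proper. So the $\Gamma^j_{\mathbf z(s)}(\Lambda_\beta)$ are the fibres of one positive cycle over a small disk. Intersect these fibres with a linear space of codimension $j$ transverse to the fibre at $s=0$. Conservation of number gives the second inequality in
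$$(\Gamma^j_{\mathbf z}(\Lambda_\beta)\cdot V_j)_{\mathbf 0}\ \ge\ \operatorname{mult}_{\mathbf 0}\Gamma^j_{\mathbf z}(\Lambda_\beta)\ \ge\ m_j(\Lambda_\beta).$$
If the modules are the generic ones, then the outer terms agree for every $\beta$. Equality in the first inequality is transversality.

*Sufficiency.* Let $\mathcal X_\beta$ be the deformation of $\Lambda_\beta$ for the set of coordinates $\mathbf z$, projectivized in $\mathbf w$. By 4.2.i, $K_\beta:=\sigma_{\mathbf z}\Lambda_\beta$ is a conormal cycle. It is conic in $\mathbf z$ as well as in $\mathbf w$. Put $K:=\sum K_\beta$. We prove, by descending induction on $j$, that
$$\Theta^j(K)\cap V_{j+1}\subseteq\{\mathbf 0\}.$$

This is clear for $j=n$. If it holds for $j$, then $\mathbb P|K|\cap\{[\mathbf w]\in\mathbb P^j\}$ has dimension at most $j$, by 3.1. Every component of $\mathcal X_\beta\cap\{[\mathbf w]\in\mathbb P^j\}$ has dimension at least $j+1$, so none lies in $V(t)$. It follows that $\Theta^j(K)$ is the tangent cone of
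$$\Theta^j=\bigcup_{i\le j,\ \beta}|\Gamma^i_{\mathbf z}(\Lambda_\beta)|.$$
By hypothesis, this cone meets $V_j$ at most in the origin. As $\Theta^{j-1}(K)\subseteq\Theta^j(K)$, the induction continues.

We have also shown that $\mathcal X_\beta$, $\{[\mathbf w]\in\mathbb P^j\}$ and $V(t)$ intersect properly. By the projection formula, $\Gamma^j_{\mathbf z}(K_\beta)$ is the tangent cone cycle of $\Gamma^j_{\mathbf z}(\Lambda_\beta)$.

Let $\overline K_\beta$ be the cycle which $K_\beta$ defines in $\mathbb P^n\times\mathbb P^n$. For $j\ge1$, we conclude that
$$(\Gamma^j_{\mathbf z}(\Lambda_\beta)\cdot V_j)_{\mathbf 0}=\operatorname{mult}_{\mathbf 0}\Gamma^j_{\mathbf z}(\Lambda_\beta)=\deg\big(\overline K_\beta\cdot[\mathbb P^{n-j+1}\times\mathbb P^j]\big).$$
The right side is unchanged by linear changes of coordinates. By 2.5, the same calculation applies to generic coordinates, so this number is $m_j(\Lambda_\beta)$.

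Thus, the modules are the generic ones for $j\ge1$. In 5.3, the case $j=1$ then forces ${}^kE^0=0$, which settles $j=0$. ∎

This completes the proof of the Main Theorem.

## §6. Two Examples

In both examples, $X=\mathcal U$ and $\mathbf F^\bullet=\mathbb Z^\bullet_{\mathcal U}[n+1]$. The characteristic cycle is the zero section, in degree $k=0$.

**Example 6.1.** Let $f=x^2y^2/2$, with coordinates $(x,y)$. The ideal of the zero section is generated by $G_1=xy^2+h_0$ and $G_2=x^2y+h_1$. Put
$$G_3:=yG_2-xG_1=yh_1-xh_0,\qquad G_4:=h_1G_2-x^2G_3=x^3h_0+h_1^2.$$
In each case, we have written the least monomial first. Those of $G_3$ and $G_4$ are coprime, and
$$h_1G_1-xyG_3=h_0G_2,\qquad xh_0G_2-yG_4=-h_1G_3,$$
$$x^2h_0G_1-y^2G_4=-(xh_0+yh_1)G_3.$$
By Buchberger's criterion, the initial ideal is $(xy^2,\ x^2y,\ yh_1,\ x^3h_0)$. Its cycle is
$$3[V(x,y)]+[V(h_0,y)]+[V(x,h_1)]=3[L_\emptyset]+[L_{\{0\}}]+[L_{\{1\}}].$$

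The term $L_{\{1\}}$ shows that the coordinates are not isolating. Nevertheless, we obtain a complex $\mathbb Z^2\to\mathbb Z^3$ which computes the reduced cohomology of the Milnor fibre. That fibre is a disjoint union of two annuli, so the kernel is $\mathbb Z$ and the cokernel is $\mathbb Z^2$.

**Example 6.2.** The conditions involving $V_j$ cannot be dropped from 3.3. Let $f=(y^2-tx^2)^2$, with coordinates $(t,x,y)$. Every intersection with a $V(h_j)$ is proper, and we find
$$\Delta^2=[V(y^2-tx^2)],\qquad\Delta^1=2[V(t,y)]+3[V(x,y)],\qquad\Delta^0=0.$$
The only failure is that $\Delta^1$ meets $V(t)$ improperly.

The Milnor fibre is homotopy-equivalent to two disjoint $2$-spheres, so $H^0(\phi_f\mathbf F^\bullet)_{\mathbf 0}\cong\mathbb Z^2$. No complex whose last term is given by $\Delta^0$ can compute this. Thus, for non-isolating coordinates, one cannot simply keep the output of Massey's process.

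## §7. Remarks and Questions

Theorem 4.5 gives the terms of the complex, but not its differentials. Remark 4.7 shows that the differentials cannot be recovered from the enriched characteristic cycle alone.

We have characterized equality in 5.3 only for isolating coordinates. It can also occur for others. In Example 6.1, the critical locus consists of two lines of transverse Milnor number $1$, so the generic $\lambda^1$ is $2$, and 5.3 forces all of the excess modules to vanish. It would be interesting to have a geometric criterion for equality which covers all coordinate systems.
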